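\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Toep}{\mathcal{T}}
\newcommand{\Ot}{\mathcal{O}_2}
\newcommand{\OI}{\mathcal{O}_\infty}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ca}{$C^*$-algebra}

\title[Classification of Rokhlin circle actions]{A short proof of the classification of circle actions with the Rokhlin property}
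\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gardella proved that Rokhlin actions of the circle on unital Kirchberg algebras are classified by unital $KK^\T$-equivalence and, under the UCT, by an extension of $K$-groups. We deduce both statements from the non-equivariant Kirchberg-Phillips theorem, using a fixed point argument and a diagram chase. The two are linked by a class in $KK^1(A,A)$ attached to the action, which is shown to be a complete invariant. The proof uses no duality, no structural results about the fixed point algebra, and no classification of automorphisms. The method also gives short proofs of Gardella's equivariant $\Ot$-embedding theorem and of his construction of Kirchberg models.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Connes on the hyperfinite II$_1$-factor, group actions on operator algebras have been classified in two stages. One first understands isomorphisms between the algebras, and then uses some form of the Rokhlin lemma to make an isomorphism equivariant. For \ca s, this was carried out for single automorphisms by Evans and Kishimoto \cite{EK} and Nakamura \cite{Nak}, and for finite groups by Izumi \cite{IzuI,IzuII}, among others. For Kirchberg algebras, that is, simple, separable, nuclear, purely infinite \ca s, there is now also the very general theory of Gabe and Szab\'o \cite{GS}.

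This paper concerns the following result of Gardella, which is Theorem~C in~\cite{Gar}. Here $\Ext_*(\alpha)$ is the extension
\[0\to K_*(A^\alpha)\to K_*(A)\to K_{*+1}(A^\alpha)\to 0\]
coming from the Pimsner-Voiculescu sequence; see Definition~\ref{df:Ext}.

\begin{thmintro}\label{intro:main}
(See Theorem~\ref{thm:main}.) Two Rokhlin actions $\alpha$ and $\beta$ of $\T$ on unital Kirchberg algebras $A$ and $B$ are conjugate precisely when they are unitally $KK^\T$-equivalent. If $A$ and $B$ satisfy the UCT, this happens precisely when $(\Ext_*(\alpha),[1_{A^\alpha}])\cong(\Ext_*(\beta),[1_{B^\beta}])$.
\end{thmintro}

The proof in \cite{Gar} turns the problem into one about $\Z$-actions. For the first assertion, it shows that $\alpha$ is dual to an aperiodic automorphism of a Kirchberg algebra, and applies Baaj-Skandalis duality and Nakamura's theorem. Arano and Kubota later gave a more direct proof of this assertion, valid for compact groups; see Proposition~4.8 in~\cite{AK}. For the second assertion, the proof in \cite{Gar} uses the permanence of the UCT under passage to $A^\alpha$, Meyer's classification of $\Z$-actions up to $KK^\Z$-equivalence \cite{Mey}, and Baaj-Skandalis duality once more. The shortest route to Theorem~\ref{intro:main} that we know of in the literature combines this argument with that of \cite{AK}.

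We use none of these results. Apart from standard $KK$-theory, our only input is the Kirchberg-Phillips theorem, with no group acting. An action $\alpha$ is in particular a loop of automorphisms, and as such it has a class $D_\alpha\in KK^1(A,A)$. The point is that one never needs to construct a class in $KK^\T$ or $KK^\Z$, because this class already determines the action.

\begin{thmintro}\label{intro:D}
(See Theorem~\ref{thm:main}.) The actions in Theorem~\ref{intro:main} are conjugate if and only if some unital $KK$-equivalence $x\in KK(A,B)$ satisfies $xD_\alpha=D_\beta x$.
\end{thmintro}

For Theorem~\ref{intro:D} and the first assertion of Theorem~\ref{intro:main}, the outline is that of Arano and Kubota: Phillips' uniqueness theorem is applied to maps into $C(\T,B)$, and the Rokhlin property then corrects an isomorphism to a conjugacy. The correction result, Theorem~\ref{thm:correct}, is known. It is Theorem~3.5 in~\cite{IzuI} for finite groups, and a case of Theorem~5.10 in~\cite{BSV} for the circle. We keep Izumi's averaging of unitaries and the alternating corrections of \cite{EK}. However, we replace the approximate intertwining by a fixed point argument in a complete metric space, which needs one lemma and two compact sets chosen once and for all.

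The main simplification is in the second assertion. The class $D_\alpha$ is the product of the two $KK$-classes that induce the maps in $\Ext_*(\alpha)$, as one reads off from the construction of Pimsner and Voiculescu. Given this, an isomorphism of extensions lifts to a class as in Theorem~\ref{intro:D} just because $\Ext$ is right exact on abelian groups; see Proposition~\ref{prop:lift}. To our knowledge this argument is new. It also shows that every isomorphism of the invariants is induced by a conjugacy.

In the last section, which is not needed for Theorem~\ref{intro:main}, we recover Theorems~E and~F of~\cite{Gar} with the same tools.

\begin{thmintro}
(See Theorems~\ref{thm:embed} and~\ref{thm:model}.) Every circle action on a unital, separable, exact \ca\ embeds unitally into the Rokhlin action on $\Ot$. Every Rokhlin action on a unital, separable, nuclear \ca\ is unitally $KK^\T$-equivalent to a Rokhlin action on a unital Kirchberg algebra, which is unique up to conjugacy.
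\end{thmintro}

Throughout, $A$ and $B$ are unital, separable \ca s with continuous circle actions $\alpha$ and $\beta$. Kasparov products are written as compositions, from right to left, and $x_*$ is the map on $K$-theory induced by $x$. An equivalence in $KK$ or $KK^\T$ is \emph{unital} if it sends $[1_A]$ to $[1_B]$.

\section{Averaging for circle actions with the Rokhlin property}

In this section, we show that an isomorphism which intertwines two Rokhlin actions up to approximate unitary equivalence can be corrected to a conjugacy; see Theorem~\ref{thm:correct}. We use the definition of Hirshberg and Winter \cite{HW}, in the form given in \cite{Gar}.

\begin{df}\label{df:Rp}
The action $\alpha$ has the \emph{Rokhlin property} if there are unitaries $u_n\in A$, for $n\in\N$, such that $\max_{z\in\T}\|\alpha_z(u_n)-zu_n\|\to0$ and $\|u_na-au_n\|\to 0$ for all $a\in A$.
\end{df}

Define $\alpha_\bullet\colon A\to C(\T,A)$ by $\alpha_\bullet(a)(z)=\alpha_z(a)$. For a homomorphism $\varphi\colon A\to B$, we also write $\varphi$ for the induced map $C(\T,A)\to C(\T,B)$.

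\begin{df}
A unital homomorphism $\varphi\colon A\to B$ is \emph{weakly equivariant} if $\varphi\circ\alpha_\bullet$ and $\beta_\bullet\circ\varphi$ are approximately unitarily equivalent as maps $A\to C(\T,B)$. The \emph{defect} of $\varphi$ at $a\in A$ is
\[\delta_\varphi(a)=\max_{z\in\T}\|\varphi(\alpha_z(a))-\beta_z(\varphi(a))\|.\]
\end{df}

Weak equivariance passes from $\varphi$ to $\Ad(v)\circ\varphi$ for any unitary $v\in B$, and to $\varphi^{-1}$ when $\varphi$ is an isomorphism. The next lemma says that the defect can be made small by moving $\varphi$ essentially no further than its defect.

\begin{lma}\label{lma:average}
Suppose that $\beta$ has the Rokhlin property and that $\varphi\colon A\to B$ is weakly equivariant. Let $K\subseteq A$ be compact and let $\ep>0$. Then there is a unitary $v\in B$ such that $\psi=\Ad(v)\circ\varphi$ satisfies
\[\delta_\psi(a)\leq\ep \quad\text{and}\quad \|\psi(a)-\varphi(a)\|\leq\delta_\varphi(a)+\ep \quad\text{for all } a\in K.\]
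\end{lma}
\begin{proof}
We may assume that $K$ is $\alpha$-invariant. Define a homomorphism $\Phi\colon A\to C(\T,B)$ and an action $\rho$ of $\T$ on $C(\T,B)$ by
\[\Phi(a)(\zeta)=\beta_\zeta^{-1}(\varphi(\alpha_\zeta(a)))\quad\text{and}\quad \rho_z(h)(\zeta)=\beta_z(h(z\zeta)).\]
We regard $B\subseteq C(\T,B)$ as the constant functions. Then $\rho_z\circ\Phi=\Phi\circ\alpha_z$ and $\|\Phi(a)-\varphi(a)\|=\delta_\varphi(a)$. By weak equivariance, there is a unitary $w\in C(\T,B)$ with $\|w\varphi(a)w^*-\Phi(a)\|\leq\ep/3$ for all $a\in K$.

Let $\omega$ be a free ultrafilter on $\N$. The Rokhlin unitaries for $\beta$ define a unitary $u$ in the ultrapower $B_\omega$ which commutes with $B$. Hence there is a homomorphism $\sigma\colon C(\T)\otimes B\to B_\omega$ which is the identity on $B$ and sends the coordinate function to $u$. Lift $\sigma(w)$ to a sequence of unitaries $v_n\in B$. Set $\psi_n=\Ad(v_n)\circ\varphi$, and let $\Psi\colon A\to B_\omega$ be the map these define. Since $\Psi(a)=\sigma(w\varphi(a)w^*)$, we have
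\begin{equation}\label{eqn:close}
\|\Psi(a)-\sigma(\Phi(a))\|\leq\ep/3\quad\text{for all } a\in K.
\end{equation}

Suppose that no $\psi_n$ satisfies the conclusion. Choose $a_n\in K$ and $z_n\in\T$ such that, for each $n$,
\[\|\psi_n(\alpha_{z_n}(a_n))-\beta_{z_n}(\psi_n(a_n))\|>\ep\quad\text{or}\quad\|\psi_n(a_n)-\varphi(a_n)\|>\delta_\varphi(a_n)+\ep.\]
Let $a\in K$ and $z\in \T$ be their limits along $\omega$, and let $\tilde\beta\in\Aut(B_\omega)$ be induced by $(\beta_{z_n})_{n\in\N}$. Then
\[\|\Psi(\alpha_z(a))-\tilde\beta(\Psi(a))\|\geq\ep\quad\text{or}\quad\|\Psi(a)-\varphi(a)\|\geq\delta_\varphi(a)+\ep.\]
We have $\tilde\beta\circ\sigma=\sigma\circ\rho_z$, as both sides agree on $B$ and on the coordinate function. Thus $\tilde\beta(\sigma(\Phi(a)))=\sigma(\Phi(\alpha_z(a)))$, and by \eqref{eqn:close} the first norm is at most $2\ep/3$. Since $\varphi(a)=\sigma(\varphi(a))$, the second is at most $\ep/3+\|\Phi(a)-\varphi(a)\|=\ep/3+\delta_\varphi(a)$. This is a contradiction.
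\end{proof}

\begin{thm}\label{thm:correct}
If $\alpha$ and $\beta$ have the Rokhlin property, then every weakly equivariant isomorphism $A\to B$ is approximately unitarily equivalent to an equivariant isomorphism.
\end{thm}
\begin{proof}
Fix compact invariant sets $K\subseteq A$ and $L\subseteq B$ which generate these algebras; the orbits of a generating null sequence, together with $0$, will do. For isomorphisms $\varphi,\psi\colon A\to B$, set
\[d_1(\varphi,\psi)=\max_{a\in K}\|\varphi(a)-\psi(a)\|\quad\text{and}\quad d_2(\varphi,\psi)=\max_{b\in L}\|\varphi^{-1}(b)-\psi^{-1}(b)\|.\]
The metric $d=\max(d_1,d_2)$ is complete, since a Cauchy sequence and its inverses converge pointwise to mutually inverse homomorphisms. The circle acts on the set of isomorphisms by $z\cdot\varphi=\beta_z^{-1}\circ\varphi\circ\alpha_z$, preserving $d_1$ and $d_2$, and we are looking for a fixed point. Put $r_i(\varphi)=\sup_{z\in\T}d_i(\varphi,z\cdot\varphi)$ and $r=\max(r_1,r_2)$. Then
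\begin{equation}\label{eqn:Lip}
r_i(\psi)\leq r_i(\varphi)+2d_i(\varphi,\psi)\quad\text{for } i=1,2.
\end{equation}

Isomorphisms are isometric, so $d_2(\varphi,\psi)$ is the maximum of $\|\varphi(a)-\psi(a)\|$ over $a\in\varphi^{-1}(L)$. In particular, $r_1(\varphi)$ and $r_2(\varphi)$ are the maxima of $\delta_\varphi$ on $K$ and on $\varphi^{-1}(L)$, respectively.

Let $\varphi$ be a weakly equivariant isomorphism, and let $\ep>0$ satisfy $r(\varphi)\leq10\ep$. Lemma~\ref{lma:average}, applied to $K\cup\varphi^{-1}(L)$, gives $\varphi'$ unitarily equivalent to $\varphi$ with
\[r_1(\varphi')\leq\ep\quad\text{and}\quad d_i(\varphi,\varphi')\leq r_i(\varphi)+\ep\quad\text{for } i=1,2.\]
The same step applied to $(\varphi')^{-1}$ gives $\varphi''$ unitarily equivalent to $\varphi'$ with
\[r_2(\varphi'')\leq\ep\quad\text{and}\quad d_i(\varphi',\varphi'')\leq r_i(\varphi')+\ep\quad\text{for } i=1,2.\]
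By \eqref{eqn:Lip}, we get $r_1(\varphi'')\leq\ep+2\cdot2\ep$ and $r(\varphi')\leq10\ep+2\cdot11\ep$. Hence
\[r(\varphi'')\leq5\ep\quad\text{and}\quad d(\varphi,\varphi'')\leq44\ep.\]
We may therefore repeat the construction with $\ep/2$, $\ep/4$, and so on. This produces a Cauchy sequence of isomorphisms unitarily equivalent to $\varphi$, along which $r$ tends to zero. By \eqref{eqn:Lip}, its limit is a fixed point.
\end{proof}

\section{\texorpdfstring{$K$}{K}-theoretic invariants of Rokhlin actions}

In this section, we define $D_\alpha$ and give two ways of obtaining a class $x$ with $xD_\alpha=D_\beta x$: from equivariant $KK$-theory (Lemma~\ref{lma:D}), and from an isomorphism of extensions (Proposition~\ref{prop:lift}).

Let $\Toep$ be the Toeplitz algebra, generated by the unilateral shift $S$. We write $\tau_A\in KK^1(C(\T,A),A)$ for the class of the extension
\[0\to\K\otimes A\to\Toep\otimes A\to C(\T,A)\to0.\]
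It is the exterior product of $\tau_{\mathbb{C}}$ with $[\id_A]$, so for $x\in KK(A,B)$ we have
\begin{equation}\label{eqn:tau}
\tau_B(1_{C(\T)}\otimes x)=x\tau_A.
\end{equation}

\begin{df}
We set $D_\alpha=\tau_A[\alpha_\bullet]\in KK^1(A,A)$.
\end{df}

Classes of loops of automorphisms are familiar from Dadarlat's computation of the homotopy groups of $\Aut(A)$ for Kirchberg algebras \cite{Dad}. The next lemma holds for arbitrary circle actions.

\begin{lma}\label{lma:D}
Let $x\in KK(A,B)$.
\begin{enumerate}
\item If $x$ is the image of a class in $KK^\T(A,B)$, then $xD_\alpha=D_\beta x$.
\item If $xD_\alpha=D_\beta x$ and $x=[\varphi]$ for a homomorphism $\varphi\colon A\to B$, then $[\varphi\circ\alpha_\bullet]=[\beta_\bullet\circ\varphi]$ in $KK(A,C(\T,B))$.
\end{enumerate}
\end{lma}
\begin{proof}
(1). Represent $x$ by an equivariant Kasparov module $(E,\pi,T)$. By averaging over $\T$, we may take $T$ to be invariant. The formula $U(\xi\otimes h)(z)=(z\cdot\xi)h(z)$ defines an inner product preserving map
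\[U\colon E\otimes_{\beta_\bullet}C(\T,B)\to C(\T,E),\]
which is surjective by a partition of unity argument. It carries $T\otimes1$ to the constant function $T$, and $\pi(a)\otimes1$ to the function $z\mapsto\pi(\alpha_z(a))$. Thus $[\beta_\bullet]x=(1_{C(\T)}\otimes x)[\alpha_\bullet]$. Now compose with $\tau_B$ and use \eqref{eqn:tau}.

(2). Evaluation at $1$ is a split surjection $C(\T,B)\to B$, and the restriction of $\tau_B$ to its kernel is invertible by Bott periodicity. A class in $KK(A,C(\T,B))$ is therefore determined by its products with $[\mathrm{ev}_1]$ and with $\tau_B$. These products are $x$ and $xD_\alpha$ for $\varphi\circ\alpha_\bullet$, and they are $x$ and $D_\beta x$ for $\beta_\bullet\circ\varphi$.
\end{proof}

For the rest of this section, $\alpha$ and $\beta$ have the Rokhlin property. We recall from \cite{Gar} why $A$ is then a crossed product, including the short argument.

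With $u_n$ as in Definition~\ref{df:Rp}, the elements $y_n=\int_\T\overline z\alpha_z(u_n)\,dz$ satisfy $\alpha_z(y_n)=zy_n$ and $\|y_n-u_n\|\to0$. Replacing $u_n$ by $y_n|y_n|^{-1}$ for large $n$, we may assume that $\alpha_z(u_n)=zu_n$ for all $z$ and $n$. Set $u=u_1$ and $\theta=\Ad(u)|_{A^\alpha}$. The spectral subspaces of $\alpha$ are $A^\alpha u^k$, for $k\in\Z$, so the natural map $A^\alpha\rtimes_\theta\Z\to A$ is surjective. It is also injective, being equivariant and injective on the fixed point algebra. Finally, $uu_n^*\in A^\alpha$ and $\Ad(uu_n^*)\to\theta$ pointwise on $A^\alpha$, so $\theta$ acts trivially on $K$-theory.

The Toeplitz extension of Pimsner and Voiculescu \cite{PV} is built as follows. Let $\Toep_\alpha\subseteq\Toep\otimes A$ be generated by $1\otimes A^\alpha$ and $S\otimes u$, and set $J=\Toep_\alpha\cap(\K\otimes A)$. These do not depend on the choice of $u$. The symbol map sends $1\otimes a$ to $\alpha_\bullet(a)$ for $a\in A^\alpha$, and it sends $S\otimes u$ to $\alpha_\bullet(u)$. We thus have a commutative diagram of semisplit extensions
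\begin{equation}\label{eqn:PV}
\vcenter{\xymatrix{
0\ar[r]&J\ar[r]\ar[d]&\Toep_\alpha\ar[r]\ar[d]&A\ar[r]\ar[d]^-{\alpha_\bullet}&0\\
0\ar[r]&\K\otimes A\ar[r]&\Toep\otimes A\ar[r]&C(\T,A)\ar[r]&0.}}
\end{equation}
The map $a\mapsto(1-SS^*)\otimes a$ identifies $A^\alpha$ with a full corner of $J$. Hence the top row defines a class $\partial_\alpha\in KK^1(A,A^\alpha)$, which induces the boundary maps of the Pimsner-Voiculescu sequence. Let $\iota_\alpha\in KK(A^\alpha,A)$ be the class of the inclusion.

\begin{prop}\label{prop:PV}
We have $\iota_\alpha\partial_\alpha=D_\alpha$ and $\partial_\alpha\iota_\alpha=0$, and the sequence
\begin{equation}\label{eqn:Ext}
\xymatrix{0\ar[r]&K_*(A^\alpha)\ar[r]^-{(\iota_\alpha)_*}&K_*(A)\ar[r]^-{(\partial_\alpha)_*}&K_{*+1}(A^\alpha)\ar[r]&0}
\end{equation}
is exact.
\end{prop}
\begin{proof}
Under the corner embeddings, the left vertical map in \eqref{eqn:PV} represents $\iota_\alpha$. The first identity is therefore the naturality of the class of an extension. The second holds because the inclusion $A^\alpha\to A$ lifts to the homomorphism $a\mapsto1\otimes a$ into $\Toep_\alpha$. Since $\theta_*=\id$, the Pimsner-Voiculescu sequence reduces to \eqref{eqn:Ext}.
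\end{proof}

The following is the invariant of \cite{Gar}. It is shown there that the extension is pure, but we will not need this.

\begin{df}\label{df:Ext}
We write $\Ext_*(\alpha)$ for the extension \eqref{eqn:Ext}. An \emph{isomorphism} $(\Ext_*(\alpha),[1_{A^\alpha}])\cong(\Ext_*(\beta),[1_{B^\beta}])$ is a pair of graded isomorphisms $f\colon K_*(A)\to K_*(B)$ and $g\colon K_*(A^\alpha)\to K_*(B^\beta)$ such that
\[f\circ(\iota_\alpha)_*=(\iota_\beta)_*\circ g,\qquad(\partial_\beta)_*\circ f=g\circ(\partial_\alpha)_*,\qquad g([1_{A^\alpha}])=[1_{B^\beta}].\]
\end{df}

We use the UCT in its standard form; see \cite{RS} or Section~23 in~\cite{Bla}. For separable \ca s $X$ and $Y$, let $N(X,Y)\subseteq KK^*(X,Y)$ be the graded subgroup of classes that vanish on $K$-theory. If $X$ satisfies the UCT, then $KK^*(X,Y)\to\Hom(K_*(X),K_*(Y))$ is surjective, and there is an isomorphism of degree one
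\[N(X,Y)\cong\Ext(K_*(X),K_*(Y)).\]
It is natural for Kasparov products in both variables, up to signs that do not affect kernels or images. Moreover, any pair of countable abelian groups is the $K$-theory of a separable \ca\ satisfying the UCT.

\begin{prop}\label{prop:lift}
Suppose that $A$ satisfies the UCT, and let $(f,g)$ be an isomorphism as in Definition~\ref{df:Ext}. Then there is $x\in KK(A,B)$ with $x_*=f$ and $xD_\alpha=D_\beta x$.
\end{prop}
\begin{proof}
Write $(P,i,p)$ for $(A^\alpha,\iota_\alpha,\partial_\alpha)$ and $(Q,j,q)$ for $(B^\beta,\iota_\beta,\partial_\beta)$. We will use only the properties of these triples listed in Proposition~\ref{prop:PV}.

We may assume that $P$ satisfies the UCT. Indeed, choose $P_0$ satisfying the UCT and $k\in KK(P_0,P)$ with $k_*$ bijective. By the five lemma, composition with $k$ is a bijection $KK^*(X,P_0)\to KK^*(X,P)$ whenever $X$ satisfies the UCT. Taking $X=A$, we can write $p=kp_0$. Set $i_0=ik$. Then $i_0p_0=D_\alpha$ and $kp_0i_0=pik=0$, so $p_0i_0=0$ by the case $X=P_0$. Now replace $(P,i,p)$ by $(P_0,i_0,p_0)$ and $g$ by $g\circ k_*$.

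On abelian groups, $\Ext$ is right exact in each variable. Applied to \eqref{eqn:Ext} for $\alpha$ and for $\beta$, this shows that
\begin{enumerate}
\item[(a)] the sequence $N(P,Y)\xrightarrow{\ e\mapsto ep\ }N(A,Y)\xrightarrow{\ e\mapsto ei\ }N(P,Y)\to0$ is exact for every $Y$;
\item[(b)] the map $N(P,B)\to N(P,Q)$ given by $e\mapsto qe$ is surjective.
\end{enumerate}

Lift $f$ and $g$ to classes $x\in KK(A,B)$ and $y\in KK(P,Q)$. We correct $x$ twice, without changing $x_*$. First, $xi-jy$ lies in $N(P,B)$, so by (a) it equals $ei$ for some even $e\in N(A,B)$. Replacing $x$ by $x-e$, we get $xi=jy$.

Next, $qx-yp$ lies in $N(A,Q)$, and $(qx-yp)i=qjy-ypi=0$. By (a) and (b), there is an odd $e'\in N(P,B)$ with $qx-yp=qe'p$. Replacing $x$ by $x-e'p$, we get $qx=yp$, and $xi$ is unchanged because $pi=0$. We conclude that
\[xD_\alpha=xip=jyp=jqx=D_\beta x.\qedhere\]
\end{proof}

\section{Circle actions on Kirchberg algebras}

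In this section, we prove Theorems~\ref{intro:main} and~\ref{intro:D}. We quote the Kirchberg-Phillips theorem in the form of Theorems~B and~C in~\cite{Gab}; for simple nuclear domains, which suffice in this section, see also Section~4 in~\cite{Phi}. A homomorphism is \emph{full} if the image of each nonzero element generates the codomain as an ideal. Recall also that Kirchberg algebras absorb $\OI$ tensorially \cite{KP}.

\begin{thm}\label{thm:KP}
(Kirchberg, Phillips.)
\begin{enumerate}
\item Every unital $KK$-equivalence between unital Kirchberg algebras is the class of an isomorphism.
\item Let $X$ and $Y$ be unital, separable \ca s, with $Y$ nuclear and $Y\cong Y\otimes\OI$. Then any two full unital homomorphisms $X\to Y$ with the same $KK$-class are approximately unitarily equivalent.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:main}
Let $\alpha$ and $\beta$ be circle actions with the Rokhlin property on unital Kirchberg algebras $A$ and $B$. The following are equivalent:
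\begin{enumerate}
\item $\alpha$ and $\beta$ are conjugate;
\item $(A,\alpha)$ and $(B,\beta)$ are unitally $KK^\T$-equivalent;
\item there is a unital $KK$-equivalence $x\in KK(A,B)$ with $xD_\alpha=D_\beta x$.
\end{enumerate}
If $A$ and $B$ satisfy the UCT, they are also equivalent to:
\begin{enumerate}
\item[(4)] $(\Ext_*(\alpha),[1_{A^\alpha}])\cong(\Ext_*(\beta),[1_{B^\beta}])$.
\end{enumerate}
In that case, every isomorphism as in (4) is induced by a conjugacy.
\end{thm}
\begin{proof}
Clearly (1) implies (2) and (4). By part~(1) of Lemma~\ref{lma:D}, (2) implies~(3).

Assume (3), and use Theorem~\ref{thm:KP} to find an isomorphism $\varphi\colon A\to B$ with $[\varphi]=x$. The unital homomorphisms $\varphi\circ\alpha_\bullet$ and $\beta_\bullet\circ\varphi$ are full because $A$ is simple, and they have the same $KK$-class by part~(2) of Lemma~\ref{lma:D}. Thus $\varphi$ is weakly equivariant, by Theorem~\ref{thm:KP} with $Y=C(\T,B)$. Theorem~\ref{thm:correct} now gives an equivariant isomorphism $\psi\colon A\to B$ with $\psi_*=x_*$. This proves~(1).

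Finally, assume the UCT and let $(f,g)$ be an isomorphism as in (4). Take $x$ as in Proposition~\ref{prop:lift}. Since $x_*=f$ is bijective, $x$ is invertible by Proposition~7.3 in~\cite{RS}. It is unital because $f([1_A])=(\iota_\beta)_*(g([1_{A^\alpha}]))=[1_B]$. Hence (3) holds. The resulting conjugacy $\psi$ induces $f$, and its restriction to $A^\alpha$ induces $g$ because $(\iota_\beta)_*$ is injective.
\end{proof}

\begin{rem}
By Proposition~\ref{prop:PV}, the kernel and the image of $(D_\alpha)_*$ both equal the copy of $K_*(A^\alpha)$ in $K_*(A)$. So (4) says exactly that there is a graded isomorphism $K_*(A)\cong K_*(B)$ which preserves the class of the unit and intertwines $(D_\alpha)_*$ with $(D_\beta)_*$.
\end{rem}

\section{Embeddings and Kirchberg models}

In this section, we prove the other two main results of \cite{Gar}. We use Kirchberg's theorems that unital, separable, exact \ca s embed unitally into $\Ot$, and that $E\otimes\Ot\cong\Ot$ whenever $E$ is simple, unital, separable and nuclear \cite{KP}. We also need the one-sided form of Theorem~\ref{thm:correct}, which is essentially Lemma~4.7 in~\cite{AK}.

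\begin{lma}\label{lma:onesided}
If $\beta$ has the Rokhlin property, then every weakly equivariant homomorphism $A\to B$ is approximately unitarily equivalent to an equivariant one.
\end{lma}
\begin{proof}
Fix a compact generating set $K\subseteq A$, and apply Lemma~\ref{lma:average} repeatedly, with $\ep=2^{-n}$ at step $n$. The resulting maps satisfy $\delta_{\varphi_n}(a)\leq2^{-n}$ and $\|\varphi_{n+1}(a)-\varphi_n(a)\|\leq2^{1-n}$ for $a\in K$. They converge pointwise to an equivariant homomorphism.
\end{proof}

Let $(\lambda_n)_{n\in\N}$ be dense in $\T$, and let $E$ be the inductive limit of the algebras $C(\T,M_{2^n})$ along the maps $h\mapsto\mathrm{diag}(h,h(\lambda_n\,\cdot))$. A nonzero function has nowhere vanishing image at some later stage, so $E$ is simple. Translation defines an action on $E$, and the coordinate functions of the stages are Rokhlin unitaries for it. Tensoring with the trivial action on $\Ot$, we obtain a Rokhlin action $\gamma$ on $E\otimes\Ot\cong\Ot$. Since $KK^*(\Ot,\Ot)=0$, the system $(\Ot,\gamma)$ is $KK^\T$-equivalent to zero. By Theorem~\ref{thm:main}, every Rokhlin action on $\Ot$ is conjugate to $\gamma$.

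The following argument is the alternative one indicated in a remark in \cite{Gar}.

\begin{thm}\label{thm:embed}
If $A$ is exact, then there is a unital equivariant embedding $(A,\alpha)\to(\Ot,\gamma)$.
\end{thm}
\begin{proof}
Let $\varphi\colon A\to\Ot$ be a unital embedding. The maps $\varphi\circ\alpha_\bullet$ and $\gamma_\bullet\circ\varphi$ send nonzero elements to nowhere vanishing functions, so they are full. As $KK(A,C(\T,\Ot))=0$, Theorem~\ref{thm:KP} shows that $\varphi$ is weakly equivariant. Apply Lemma~\ref{lma:onesided}, noting that approximate unitary equivalence preserves injectivity.
\end{proof}

The inductive limit below is Kirchberg's construction, which is applied in \cite{Gar} to the predual automorphism. Lemma~\ref{lma:onesided} lets us apply it directly to the action.

\begin{thm}\label{thm:model}
Suppose that $A$ is nuclear and $\alpha$ has the Rokhlin property. Then $(A,\alpha)$ is unitally $KK^\T$-equivalent to a Rokhlin action on a unital Kirchberg algebra, and this action is unique up to conjugacy.
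\end{thm}
\begin{proof}
Uniqueness follows from Theorem~\ref{thm:main}. For existence, note that tensoring with the trivial action on $\OI$ changes neither the Rokhlin property nor the unital $KK^\T$-equivalence class. We may thus assume that $(A,\alpha)=(A_0\otimes\OI,\alpha_0\otimes\id)$, where $\alpha_0$ has the Rokhlin property.

Let $s\in\OI$ be one of the generating isometries, and set $p=1-ss^*$. Since $p\neq0$ and $[p]=0$ in $K_0(\OI)$, the corner $p\OI p$ contains $\Ot$ unitally; see Section~4.2 in~\cite{Ror}. The algebra $pAp=A_0\otimes p\OI p$ is nuclear and absorbs $\OI$, and its action has the Rokhlin property. By Theorem~\ref{thm:KP}, any unital homomorphism $(\Ot,\gamma)\to pAp$ is weakly equivariant, so by Lemma~\ref{lma:onesided} there is an equivariant one. Composing it with the embedding of Theorem~\ref{thm:embed} gives an equivariant homomorphism $\eta\colon A\to A$ with $\eta(1)=p$. This map is full, because $\Ot$ is simple and $p$ is full. Its $KK^\T$-class is zero, because it factors through $(\Ot,\gamma)$.

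Set $\pi(a)=sas^*+\eta(a)$. Then $\pi\colon A\to A$ is unital, equivariant and full, and $[\pi]=[\id_A]$ in $KK^\T(A,A)$. The limit $C=\varinjlim(A,\pi)$ is therefore simple, unital, separable and nuclear, and it inherits the Rokhlin property from its stages.

For every separable $\T$-algebra $Y$ there is a Milnor sequence
\[0\to{\varprojlim}^1KK_1^\T(A,Y)\to KK^\T(C,Y)\to\varprojlim KK^\T(A,Y)\to0;\]
see Section~2.4 in~\cite{MN}. The equivariant completely positive section required there exists since $C$ is nuclear: take one given by the Choi-Effros theorem and average it over $\T$. All connecting maps in these inverse systems are identities, so $KK^\T(C,Y)\to KK^\T(A,Y)$ is bijective for all $Y$. Hence the unital map $A\to C$ is a $KK^\T$-equivalence, and $C\otimes\OI$ is the required Kirchberg algebra.
\end{proof}

\end{document}
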